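\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\hx}{\hat x}
\newcommand{\hp}{\hat p}
\newcommand{\hT}{\hat T}
\newcommand{\hU}{\hat U}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spec}{\operatorname{spec}}

\begin{document}
\begin{center}
\Large{\textbf{Convergence of the Complex Basis Method for Resonances.}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.5cm}

\noindent\underline{ABSTRACT}\\
The complex oscillator basis method is proved to converge, without spurious limits, for every complex polynomial potential of degree $d\ge3$ and every basis parameter off finitely many rays. For a fixed basis, the eigenvalues of the $N\times N$ matrix match the exact ones in a disc of radius proportional to $N$, and this order is optimal. With a basis frequency which grows suitably with $N$, a fixed fraction of all the matrix eigenvalues is correct to within $e^{-cN}$. For a fixed basis, Gaussian elimination without pivoting has growth factor $O(\log N)$ at every shift outside a countable set.

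\section{INTRODUCTION}

A simple way to find resonances is to set up a Hamiltonian matrix in a harmonic oscillator basis and then give the oscillator parameter $W$ a complex value. Killingbeck and Grosjean \cite{KG} combined this prescription with inverse iteration, carried out by banded Gaussian elimination without pivoting. They obtained bound states, resonances and the levels of PT symmetric systems from a single procedure. The choice of the parameter has been studied numerically in \cite{KKO,FG}, and frequencies which depend on the matrix dimension have long been used for bound states \cite{KO}. In these works convergence is judged from the stability of the computed digits.

For potentials of even degree the rotated Hamiltonian is sectorial, and convergence to each fixed eigenvalue follows from standard Galerkin theory \cite{BO}. That theory does not cover odd degree in general. The general results on projection methods confine spurious limits to the essential numerical range \cite{BMT}, but for $-D^2+ix^3$ this set is a half plane containing the whole spectrum.

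Rigorous treatments of such operators have therefore used other approximations. B\"ogli, Siegl and Tretter \cite{BST} proved that truncation to a finite interval gives no spurious limits; see also \cite{BM,SS}. Drysdale, Colbrook and Woodley \cite{DCW} displayed the spurious eigenvalues of the square oscillator matrix of $-D^2+ix^3$, and avoided them by using singular values of rectangular matrices. This gave them certified eigenvalues. These results do not decide whether the ordinary square matrix has spurious limits, or how much of its spectrum can be trusted.

The present work answers both questions for all polynomial potentials of degree at least three, and also justifies the elimination process. The obstacle in odd degree is that the natural test function, the sign of $x$ times the trial function, does not lie in the truncated basis. We get round it by passing to a Gauss quadrature (HEG or DVR) representation \cite{HEG,DC} with a few extra nodes. There the whole effect of truncation is one unknown polynomial of low degree, which can be controlled from its values near the origin. The exponential weights used afterwards are those of Combes and Thomas \cite{CT}. The exponent in our error bound is the one expected from Boyd's analysis of Hermite series \cite{Boyd}.

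Section 2 describes the method and states the results. Section 3 collects facts about the exact operator. Section 4 gives the quadrature estimate, and section 5 deduces stability from it. Section 6 locates the matrix eigenvalues and section 7 treats the elimination. Section 8 applies the results to the systems of \cite{KG}, and section 9 gives a brief discussion.

\section{THE METHOD AND THE MAIN RESULTS.}

Let
\[
H=-D^2+V(x),\qquad V(x)=\sum_{j=0}^d v_jx^j,\qquad v_j\in\mathbb C,\quad v_d\ne0,\quad d\ge3 .
\]
The method of \cite{KG} uses the matrix elements belonging to the reference Hamiltonian $-D^2+Wx^2$, continued to complex $W$. Write $W=\omega^2e^{-4i\theta}$ with $\omega>0$ and $\theta$ real, so that $W^{1/4}=\omega^{1/2}e^{-i\theta}$. Put $p=-i\,d/dy$, and let $\varphi_0,\varphi_1,\dots$ be the real normalized eigenfunctions of $p^2+\omega^2y^2$. Let $\cV_N$ be the span of the first $N$ of them and $P_N$ the orthogonal projection onto it. The substitution $x=e^{i\theta}y$ shows that the matrix of the method is
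\begin{equation}
H_N=P_NH_\theta|_{\cV_N},\qquad H_\theta=e^{-2i\theta}p^2+V(e^{i\theta}y).
\end{equation}
It is complex symmetric, with at most $d$ nonzero diagonals on each side of the main one.

Put $b=v_de^{i(d+2)\theta}$. We call $\theta$ \emph{admissible} if $by^d$ is never a negative real number for real $y$. This means $b\notin(-\infty,0)$ for even $d$ and $b\notin\mathbb R$ for odd $d$, so only finitely many rays in the $W$ plane are excluded.

For admissible $\theta$ the operator $H_\theta$ has discrete spectrum (section 3). Its eigenvalues are the energies at which $H\psi=E\psi$ has a solution decaying in the two Stokes sectors which contain the ends of the line $e^{i\theta}\mathbb R$. They are therefore constant on each interval of admissible $\theta$. According to the interval chosen they are bound state energies, resonances or PT symmetric levels. Eigenvalues are always counted with algebraic multiplicity. We set
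\[
\kappa=\frac12+\frac1d<1,\qquad \Omega=N\omega .
\]

\begin{theorem}\label{main}
Fix $V$, an admissible $\theta$ and $\omega_0>0$. There are positive constants $c_1,c_2,C,K$ such that the following statements hold for all large $N$, uniformly for
\begin{equation}\label{range}
\omega_0\le\omega\le N^{(d-2)/(d+2)} .
\end{equation}
Put $r=\exp(-c_2\Omega^\kappa)$.
\begin{enumerate}
\item[(a)] Every eigenvalue of $H_N$ in the disc $|z|\le c_1\Omega$ is at distance less than $r$ from an eigenvalue of $H_\theta$.
\item[(b)] If $E$ is an eigenvalue of $H_\theta$ with $|E|\le c_1\Omega$, the number of eigenvalues of $H_N$ in $|z-E|<r$ equals the multiplicity of $E$.
\item[(c)] For each $z\notin\spec H_\theta$, and $N$ beyond a threshold depending on $z$,
\[
\|(H_N-z)^{-1}P_N-(H_\theta-z)^{-1}\|\le C/\Omega .
\]
\item[(d)] The order of the radius in (a) and (b) is optimal: $H_N$ has fewer than half as many eigenvalues in $|z|\le2K\Omega$ as $H_\theta$ has in $|z|\le K\Omega$.
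\end{enumerate}
\end{theorem}

The number of exact eigenvalues in $|z|\le c_1\Omega$ is of order $\Omega^\kappa$. For fixed $W$ the matrix thus gives of order $N^\kappa$ levels with error $\exp(-cN^\kappa)$, and every spurious eigenvalue has modulus at least $cN$. At the upper end of (\ref{range}) we have $\Omega^\kappa=N$. \emph{A fixed fraction of all the eigenvalues of the matrix is then correct to within $e^{-cN}$, with none missing and none spurious.}

The excluded rays cannot be admitted in general. For $V=x^2+gx^3$ or $V=x^2-gx^4$ with $g>0$, the ray $\theta=0$ is excluded. On it $H_N$ is real symmetric and cannot approach a non-real resonance.

The second result concerns the algorithm. The growth factor of an elimination is the largest modulus of an entry at any stage, divided by the largest modulus of an entry of the original matrix.

\begin{theorem}\label{gauss}
Fix $W$ with $\theta$ admissible, and let $\Sigma$ be the union of the spectra of $H_\theta$ and of all the $H_N$.
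\begin{enumerate}
\item[(a)] $\Sigma$ is closed and countable, and can accumulate only at eigenvalues of $H_\theta$.
\item[(b)] If $E\notin\Sigma$, Gaussian elimination without pivoting succeeds on $H_N-E$ for every $N$. The growth factor is at most $C\log(N+1)$, and the $k$th pivot has modulus at least $c\,k^{d/2}/\log(k+1)$. The logarithms can be omitted when $d$ is even.
\item[(c)] Suppose also that the eigenvalue $E_1$ of $H_\theta$ nearest to $E$ is unique and simple. Let $E_2$ be a next nearest one, and let $|E_1-E|/|E_2-E|<\rho<1$. For large $N$ let $E_{1,N}$ be the eigenvalue of $H_N$ which approximates $E_1$, and $\Pi_N$ its spectral projection. Then
\[
\|(E_{1,N}-E)^k(H_N-E)^{-k}-\Pi_N\|\le C\rho^k\qquad(k\ge1).
\]
\end{enumerate}
The constants do not depend on $N$ or $k$.
\end{theorem}

Inverse iteration from any column $Y$ with $\Pi_NY\ne0$ therefore converges at a rate independent of the dimension. The elimination takes $O(Nd^2)$ operations, and each iteration takes $O(Nd)$.

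In the proofs we work with
\[
T=e^{2i\theta}H_\theta=p^2+U(y),\qquad U(y)=by^d+\text{lower powers}.
\]
Unless otherwise stated, $c$ and $C$ are positive constants depending only on $V,\theta,\omega_0$. The phrase ``$N$ large'' is always uniform in the range (\ref{range}), in which $\Omega\ge\omega_0N$.

\section{THE UNTRUNCATED OPERATOR.}

We use two published facts about the equation $Tu=zu$.

First \cite{Sib}, for admissible $\theta$ there are nonzero solutions $f_+$ and $f_-$, entire in $z$, which decay exponentially with their derivatives at $+\infty$ and $-\infty$ respectively. A solution independent of $f_\pm$ grows exponentially at the corresponding end.

Second, list the zeros $z_1,z_2,\dots$ of the Wronskian of $f_+$ and $f_-$ by increasing modulus, repeated according to their order. Put $\gamma=1/\kappa>1$. Then
\begin{equation}\label{shin}
z_{j+1}-z_j\sim\gamma Z\,j^{\gamma-1}\qquad(j\to\infty)
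\end{equation}
for a constant $Z\ne0$. This is Shin's spacing formula \cite[section 2.1]{Shin}. It holds for any complex polynomial potential of degree at least three, with decay imposed in any two non-adjacent Stokes sectors. A linear change of variable brings our problem to his normal form.

The next lemma is of a familiar kind (compare \cite{CGM,BST}).

\begin{lemma}\label{graph}
On the domain $\{u\in H^2(\mathbb R):y^du\in L^2\}$ the operator $T$ is closed and has compact resolvent. There is $\Lambda_0\geq 1$ such that, for $\Lambda\ge\Lambda_0$, the operator $T+\Lambda$ is invertible and
\begin{equation}\label{gr}
\|p^2u\|+\|y^du\|+\Lambda\|u\|\le C\|(T+\Lambda)u\| .
\end{equation}
\end{lemma}

\begin{proof}
Take $u\in C_0^\infty$ and put $A=p^2+\Lambda$. Integration by parts gives $\langle Au,y^du\rangle=J+J'$, where
\[
J=\int y^d(|u'|^2+\Lambda|u|^2)\,dy,\qquad |J'|\le d\,\|u'\|\,\|y^{d-1}u\| .
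\]
Hence
\[
\|(A+by^d)u\|^2\ge\|Au\|^2+|b|^2\|y^du\|^2+2J\re b-C|J'| .
\]
If $d$ is even and $\re b\ge0$, then $J\re b\ge0$. In every other admissible case $|\re b|<|b|$, and we use $|J|\le\|Au\|\|y^du\|+|J'|$. In both cases the right side is at least $c(\|Au\|^2+\|y^du\|^2)-C|J'|$.

Both $|J'|$ and $\|(U-by^d)u\|^2$ are at most $\epsilon(\|p^2u\|^2+\|y^du\|^2)+C_\epsilon\|u\|^2$, for any $\epsilon>0$. Since $\|Au\|^2\ge\|p^2u\|^2+\Lambda^2\|u\|^2$, this proves (\ref{gr}) for large $\Lambda$. The inequality extends to the whole domain by density, so $T$ is closed and $T+\Lambda$ has closed range.

If $v$ is orthogonal to that range, then $\bar v$ is an $L^2$ solution of $(T+\Lambda)\bar v=0$. It decays exponentially at both ends, so it lies in the domain and vanishes by (\ref{gr}). Finally, the domain embeds compactly in $L^2$.
\end{proof}

The Green function of $T$ is, up to sign, $f_+(y_>)f_-(y_<)$ divided by the Wronskian. Thus a zero of order $k$ of the Wronskian is a pole of order $k$ of the resolvent. Since eigenspaces are one dimensional, $k$ is the algebraic multiplicity. So the $z_j$ are the eigenvalues of $T$, correctly counted. Summing (\ref{shin}) gives
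\begin{equation}\label{sep}
z_j\sim Zj^\gamma,\qquad |z_j-z_k|\ge c\,|j^\gamma-k^\gamma|\quad\text{whenever }z_j\ne z_k .
\end{equation}
In particular distinct eigenvalues are a fixed distance apart, and the multiplicities have a finite maximum $\nu$.

\begin{lemma}\label{res}
For $z\notin\spec T$,
\[
\|(T-z)^{-1}\|\le\exp\big(C(1+|z|)^\kappa\big)\,\min\{1,\dist(z,\spec T)\}^{-\nu}.
\]
\end{lemma}

\begin{proof}
Put $G=(T+\Lambda_0)^{-1}$, $t=z+\Lambda_0$ and $\mu_j=z_j+\Lambda_0$, so that $cj^\gamma\le|\mu_j|\le Cj^\gamma$. By (\ref{gr}) the operator $(p^2+|y|^d+1)G$ is bounded. The Weyl law for $p^2+|y|^d+1$ then bounds the singular values of $G$ by $\sigma_j(G)\le Cj^{-\gamma}$. Thus $G$ is trace class, and the inequality of \cite[Theorem V.5.1]{GK} gives
\[
|\det(I-tG)|\;\|(I-tG)^{-1}\|\le\prod_j\big(1+|t|\sigma_j(G)\big)\le e^{C|t|^\kappa}.
\]
Since $(T-z)^{-1}=G(I-tG)^{-1}$, it remains to bound $\det(I-tG)=\prod_j(z_j-z)/\mu_j$ from below.

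Let $z_k$ be an eigenvalue nearest to $z$. Choose an integer $n$ of order $(1+|z|)^\kappa$ such that $|\mu_j|\ge2|t|$ and $z_j\ne z_k$ for $j>n$. The factors with $j>n$ have product at least $\exp(-2|t|\sum_{j>n}|\mu_j|^{-1})\ge e^{-Cn}$ in modulus.

If $j\le n$ and $z_j\ne z_k$, then (\ref{sep}) gives
\[
|z_j-z|\ge\tfrac12|z_j-z_k|\ge c\,|j-k|\,j^{\gamma-1},
\]
so the factor is at least $c|j-k|/j$. Each of the remaining factors, at most $\nu$ in number, is at least $cn^{-\gamma}\dist(z,\spec T)$. Finally,
\[
\prod_{j\le n,\ j\ne k}\frac{|j-k|}{j}=\binom nk^{-1}\ge2^{-n},
\]
and omitting at most $\nu$ terms from this product reduces it by a factor of at most $n^\nu$. Hence $|\det(I-tG)|\ge e^{-Cn}\min\{1,\dist(z,\spec T)\}^\nu$.
\end{proof}

\section{THE EDGE OF THE MATRIX.}

We measure energy in units of $\Omega$. Put
\[
L=\Omega^{1/d},\qquad \hx=y/L,\qquad \hp=p/\sqrt\Omega,\qquad s=L\sqrt{\omega/N},\qquad h=\Omega^{-\kappa}=\frac1{sN}.
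\]
The upper bound in (\ref{range}) says exactly that $s\le1$. In terms of the ladder operators $a,a^*$ of the basis and $\cN=a^*a$,
\begin{equation}\label{lad}
\hx=\frac{a+a^*}{s\sqrt{2N}},\qquad \hp=\frac{a-a^*}{i\sqrt{2N}},\qquad s^2\hx^2+\hp^2=\frac{2\cN+1}N,\qquad[\hx,\hp]=ih .
\end{equation}
The scaled operator is $\hT=T/\Omega=\hp^2+\hU(\hx)$, where
\begin{equation}\label{low}
|\hU(x)-bx^d|\le CL^{-1}(1+|x|^{d-1}).
\end{equation}

Let $m=\lfloor d/2\rfloor$ and $M=N+m$. Let $X$ be the tridiagonal matrix $P_M\hx|_{\cV_M}$, with eigenvalues (nodes) $x_k$, and write $\varphi=\varphi_{M-1}$. We need four elementary properties.

\medskip\noindent(i) For $u,v\in\cV_N$ we have $\hx^ju=X^ju$ when $j\le m$, because $\hx$ raises the index by at most one. Hence $\langle\hx^ju,v\rangle=\langle X^ju,v\rangle$ for $j\le2m+1$, and in particular for $j\le d$.

\medskip\noindent(ii) The orthogonal complement of $\cV_N$ in $\cV_M$ consists of the vectors $q(X)\varphi$ with $q$ a polynomial of degree less than $m$. This follows from tridiagonality.

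\medskip\noindent(iii) In a suitable orthonormal eigenbasis of $X$, every component of $\varphi$ equals $M^{-1/2}$. To see this, let $\chi_M$ be the characteristic polynomial of $X$ and $\chi_{M-1}$ that of its leading submatrix. They are scaled monic Hermite polynomials, so $\chi_M'=M\chi_{M-1}$. By Cramer's rule
\[
\langle(t-X)^{-1}\varphi,\varphi\rangle=\frac{\chi_{M-1}(t)}{\chi_M(t)}=\frac1M\sum_k\frac1{t-x_k}.
\]

\noindent(iv) For large $N$ the nodes are at least $h$ apart, and every closed subinterval of $[-1,1]$ of length $\pi h$ contains a node. Indeed, the numbers $s\sqrt N\,x_k$ are the zeros of a solution of $\psi''+(2M+1-t^2)\psi=0$. The coefficient is at most $3N$ everywhere, and exceeds $N$ for $|t|\le\sqrt N$. Both statements follow from Sturm's comparison theorem.

\medskip
On $\cV_N$ define $S=P_N(1+|X|^d)|_{\cV_N}$ and the dual pair of norms
\[
\|u\|_+=\|S^{1/2}u\|,\qquad
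\|g\|_-=\|S^{-1/2}g\|=\sup_{0\ne v\in\cV_N}\frac{|\langle g,v\rangle|}{\|v\|_+}.
\]
They satisfy $\|u\|_-\le\|u\|\le\|u\|_+$. The following lemma shows that a truncated potential of odd degree still confines a state, although it takes both signs.

\begin{lemma}\label{edge}
Let $0<\ell\le1$. For all $N$ beyond a threshold depending on $\ell$, and all $u\in\cV_N$,
\[
\||X|^{d/2}u\|\le C\ell^{d/2}\|u\|+C\ell^{-d/2}\|P_N\hU(\hx)u\|_- ,
\]
where $C$ does not depend on $\ell$.
\end{lemma}

\begin{proof}
Call a node inner if $|x_k|\le\ell$ and outer otherwise. We first show that every polynomial $q$ of degree less than $m$ satisfies
\begin{equation}\label{poly}
\sum_{\rm outer}\frac{|q(x_k)|^2}{|x_k|^d}\le C\ell^{-d}\sum_{\rm inner}|q(x_k)|^2 .
\end{equation}
Normalize $q$ so that its maximum modulus on $[-\ell,\ell]$ is $1$. Then $|q(x)|\le C(|x|/\ell)^{m-1}$ for $|x|\ge\ell$. Since $2m-2-d\le-2$, property (iv) bounds the left side by
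\[
C\ell^{-d}\sum_{\rm outer}(\ell/x_k)^2\le C\ell^{-d}\,\ell/h .
\]
By Markov's inequality, $|q|\ge\frac12$ on a subinterval of $[-\ell,\ell]$ of length $c\ell$. By (iv) this subinterval contains at least $c\ell/h$ nodes when $N$ is large. This proves (\ref{poly}).

Now put $g=P_N\hU(\hx)u$, $\beta=\|g\|_-$ and $\tilde g=(1+|X|^d)S^{-1}g\in\cV_M$. Then $P_N\tilde g=g$ and, in the eigenbasis of $X$,
\[
\sum_k\frac{|\tilde g_k|^2}{1+|x_k|^d}=\beta^2 .
\]
By (i), the vector $\hU(X)u-\tilde g$ is orthogonal to $\cV_N$. By (ii) and (iii) there is therefore a polynomial $q$ of degree less than $m$ with
\begin{equation}\label{node}
\hU(x_k)u_k=\tilde g_k+M^{-1/2}q(x_k)\qquad\text{for all }k .
\end{equation}
For large $N$, (\ref{low}) gives $|\hU(x_k)|\le C\ell^d$ at inner nodes and $|\hU(x_k)|\ge\frac12|b||x_k|^d$ at outer nodes.

At the inner nodes we read (\ref{node}) as an equation for $q$, and obtain
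\[
M^{-1}\sum_{\rm inner}|q(x_k)|^2\le C(\ell^{2d}\|u\|^2+\beta^2).
\]
At the outer nodes we read it as an equation for $u$. There $|x_k|^{-d}\le2\ell^{-d}(1+|x_k|^d)^{-1}$, so (\ref{poly}) gives
\[
\sum_{\rm outer}|x_k|^d|u_k|^2\le C\sum_{\rm outer}\frac{|\tilde g_k|^2+M^{-1}|q(x_k)|^2}{|x_k|^d}
\le C\ell^{-d}(\beta^2+\ell^{2d}\|u\|^2).
\]
The inner nodes contribute at most $\ell^d\|u\|^2$ to $\||X|^{d/2}u\|^2$.
\end{proof}

\section{STABILITY AND EXPONENTIAL DECAY.}

Write $\hT_N=P_N\hT|_{\cV_N}$. We remove the low eigenvalues temporarily by adding a projection.

\begin{lemma}\label{stab}
Let $P=P_{N'}$ with $N/2\le N'\le N$. For large $N$,
\begin{align}
\|u\|_+&\le C\|(\hT_N+P)u\|_-&&(u\in\cV_N),\label{s1}\\
\|u\|&\le C\|(\hT+P)u\|&&(u\text{ in the domain of }T).\label{s2}
\end{align}
\end{lemma}

\begin{proof}
Admissibility provides an angle $\alpha$ with $|\alpha|<\pi/2$ and $\re(e^{i\alpha}bx^d)\ge0$ for all real $x$. For even $d$ take $\alpha=-\frac12\arg b$, and for odd $d$ make $e^{i\alpha}b$ purely imaginary. Taking the real part of $e^{i\alpha}\langle(\hT+P)u,u\rangle$ and using (\ref{low}), we get
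\begin{equation}\label{energy}
\cos\alpha\,(\|\hp u\|^2+\|Pu\|^2)\le|\langle(\hT+P)u,u\rangle|+CL^{-1}\langle(1+|\hx|^d)u,u\rangle .
\end{equation}
For $u\in\cV_N$ we may first replace $\hU(\hx)$ by $\hU(X)$, by (i). The last term then becomes $CL^{-1}\|u\|_+^2$. Also, since $N'\ge N/2$, (\ref{lad}) gives
\begin{equation}\label{loc}
\|u\|^2\le\|Pu\|^2+\|\hx u\|^2+\|\hp u\|^2 .
\end{equation}

Suppose that (\ref{s1}) fails. Then along a sequence with $N\to\infty$ there are vectors with $\|u\|_+=1$ and $\|(\hT_N+P)u\|_-\to0$. By (\ref{energy}), $\hp u\to0$ and $Pu\to0$. By (\ref{lad}), $\|P_N\hp\|\le\sqrt2$, so $P_N\hp^2u\to0$ as well. It follows that $\|P_N\hU(\hx)u\|_-\to0$.

Lemma \ref{edge} now gives $\limsup\||X|^{d/2}u\|\le C\ell^{d/2}$ for every $\ell$, so $|X|^{d/2}u\to0$. By H\"older's inequality $\|\hx u\|=\|Xu\|\to0$, and (\ref{loc}) gives $u\to0$. Thus $\|u\|_+\to0$, a contradiction.

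For (\ref{s2}), suppose that $\|u\|=1$ and $(\hT+P)u\to0$. Inequality (\ref{gr}) with $\Lambda=\Omega$ shows that $\|\hx^du\|$ is bounded. Then (\ref{energy}) gives $\hp u\to0$ and $Pu\to0$, whence $\hT u\to0$. Inequality (\ref{gr}) with $\Lambda=\Lambda_0$ now gives $\hx^du\to0$, and so $\hx u\to0$. This contradicts (\ref{loc}).
\end{proof}

From now on $P=P_{\lceil N/2\rceil}$ unless otherwise stated. Since $\hT+P$ has compact resolvent, (\ref{s2}) shows that it is invertible. So there is $c_0>0$ such that
\[
B(\zeta)=(\hT+P-\zeta)^{-1},\qquad B_N(\zeta)=(\hT_N+P-\zeta)^{-1}P_N
\]
are analytic and bounded by $C$ for $|\zeta|\le c_0$. We take $c_0$ small enough that $\|B_Ng\|_+\le C\|g\|_-$ there too. Let $Q=P_N-P_{N-d}$ be the projection onto the last $d$ basis functions.

\begin{lemma}\label{decay}
After reducing $c_0$ if necessary, there is $c_3>0$ such that for large $N$ and $|\zeta|\le c_0$ the four operators
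\[
QB_NP,\qquad PB_NQ,\qquad(B_N-B)P,\qquad P(B_N-B)
\]
have norm at most $\delta=\exp(-c_3\Omega^\kappa)$.
\end{lemma}

\begin{proof}
Let $\tau=\eta s$ with $0<\eta\le1$. Conjugation by $e^{\tau\cN}$ fixes $P$ and $P_N$, and by (\ref{lad}) it acts as
\[
\hx\mapsto\hx\cosh\tau-i\,\frac{\sinh\tau}s\,\hp,\qquad
\hp\mapsto\hp\cosh\tau+i\,s\hx\sinh\tau .
\]
We claim that for $u,v\in\cV_N$
\begin{equation}\label{conj}
|\langle(e^{\tau\cN}\hT e^{-\tau\cN}-\hT)u,v\rangle|\le C\eta\,\|u\|_+\|v\|_+ .
\end{equation}
The operators $s\hx$ and $\hp$ are bounded by $C$ on $\cV_{N+2d}$, so the kinetic term changes by $O(\eta)$ in norm.

For $j\le d$, the change in $\hx^j$ has two parts. The first is $(\cosh^j\tau-1)\hx^j$, which satisfies the required bound by (i). The second is a sum of words in $\hx$ and $\hp$, with coefficients $O(\eta)$, each containing at most $d-1\le2m$ factors $\hx$. Using $[\hx,\hp]=ih$, we can write each word as a combination, with bounded coefficients, of terms $\hx^k\hp^n\hx^l$ with $k,l\le m$ and $n\le d$. By (i),
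\[
|\langle\hx^k\hp^n\hx^lu,v\rangle|\le C\|X^lu\|\,\|X^kv\|\le C\|u\|_+\|v\|_+ .
\]
This proves (\ref{conj}).

Fix $\eta$ and $c_0$ so small that the perturbation (\ref{conj}) and the term $\zeta$ can be absorbed in (\ref{s1}). Then $\|e^{\tau\cN}B_Ne^{-\tau\cN}\|\le C$ on $\cV_N$. Since $\tau N=\eta\Omega^\kappa$,
\[
\|QB_NP\|\le Ce^{-\tau(N/2-d)}\le C\exp(-\eta\Omega^\kappa/3).
\]

Because $\hT$ is banded,
\[
(\hT+P-\zeta)B_NP=P+(I-P_N)\hT\,QB_NP .
\]
Applying $B$ gives $\|(B_N-B)P\|\le C\|\hT P_N\|\,\|QB_NP\|$. Here $\|\hT P_N\|\le Cs^{-d}\le CN^d\le C\Omega^d$, and this factor is absorbed by taking $c_3=\eta/4$. The other two bounds follow by transposition, since $B$ and $B_N$ are complex symmetric in the real basis $\varphi_n$.
\end{proof}

\section{THE EIGENVALUES OF THE MATRIX.}

We now prove Theorem \ref{main}. On the range of $P$ define the analytic matrix functions
\[
F(\zeta)=I-PB(\zeta)P,\qquad F_N(\zeta)=I-PB_N(\zeta)P\qquad(|\zeta|\le c_0).
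\]
By Lemma \ref{decay}, $\|F_N-F\|\le\delta$.

The Weinstein--Aronszajn formula \cite[section IV.6]{Kato} shows that the zeros of $\det F$ in this disc, counted with their orders, are the eigenvalues of $\hT$. In the same way the zeros of $\det F_N$ are the eigenvalues of $\hT_N$. Away from these points the resolvent identity gives
\begin{align}
F^{-1}&=I+P(\hT-\zeta)^{-1}P,\label{Finv}\\
(\hT-\zeta)^{-1}&=B+BPF^{-1}PB,\label{R}\\
(\hT_N-\zeta)^{-1}P_N&=B_N+B_NPF_N^{-1}PB_N.\label{RN}
\end{align}

\medskip\noindent\emph{Parts (a) and (b).}
Put $r=\delta^{1/(2\nu)}$, so that $c_2=c_3/(2\nu)$. Let $z=\Omega\zeta$ satisfy $|z|\le2c_1\Omega$ and $\dist(z,\spec T)\ge r$, where $2c_1\le c_0$. By (\ref{Finv}) and Lemma \ref{res},
\[
\|F(\zeta)^{-1}\|\le1+\Omega\exp\big(C(1+2c_1\Omega)^\kappa\big)\,\delta^{-1/2}.
\]
Choose $c_1$ so that $C(2c_1)^\kappa<c_3/4$. The right side is then at most $1/(2\delta)$ for large $N$, and so $F+t(F_N-F)$ is invertible at $\zeta$ for $0\le t\le1$.

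Taking $t=1$ proves (a). For (b), consider the circle of radius $r$ about an eigenvalue of $T$ of modulus at most $c_1\Omega$. By (\ref{sep}), all its points satisfy the conditions just imposed on $z$. The winding number of $\det(F+t(F_N-F))$ on this circle is therefore independent of $t$, which proves (b).

\medskip\noindent\emph{Part (c).}
For fixed $z\notin\spec T$, (\ref{Finv}) gives $\|F^{-1}\|\le C_z\Omega$. For large $N$ it follows that $\|F_N^{-1}\|\le2C_z\Omega$ and $\|F_N^{-1}-F^{-1}\|\le2C_z^2\Omega^2\delta$. By Lemma \ref{decay}, the last terms of (\ref{R}) and (\ref{RN}) differ by $O(\Omega^2\delta)$, which tends to zero. The first terms are bounded by $C$. Dividing by $\Omega$ proves (c).

\medskip\noindent\emph{Part (d).}
Apply (\ref{s1}) with $N'=N$. It shows that $(\hT_N+1)^{-1}=S^{-1/2}YS^{-1/2}$ with $\|Y\|\le C$. By the minimax principle, the $j$th lowest eigenvalue of $S$ is at least that of $1+|X|^d$. By (iv), the latter is at least
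\[
1+\big((j-1)h/2\big)^d\ge c\,(jh)^d .
\]
Suppose that $\hT_N$ has $n\ge1$ eigenvalues in $|\zeta|\le2K$. The inequalities of Weyl and Horn for products of eigenvalues and singular values \cite[chapter II]{GK} give
\[
(2K+1)^{-n}\le\prod_{j=1}^n\sigma_j\big((\hT_N+1)^{-1}\big)\le\frac{C^n}{h^{dn}(n!)^d}\le\Big(\frac{Ce^d}{(nh)^d}\Big)^n .
\]
Hence $n\le C(2K+1)^{1/d}\Omega^\kappa$. By (\ref{sep}), $T$ has at least $cK^{1/d+1/2}\Omega^\kappa$ eigenvalues in $|z|\le K\Omega$. A large fixed $K$ gives (d), and Theorem \ref{main} is proved.\qed

\section{GAUSSIAN ELIMINATION WITHOUT PIVOTING.}

We now prove Theorem \ref{gauss}. Here $\omega$ is fixed, so (\ref{range}) holds for large $N$, and constants may depend on $E$. The link with Theorem \ref{main} is that the leading submatrices met during the elimination are just the matrices $H_k-E$ with $k\le N$.

\medskip\noindent\emph{Part (a).}
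By Theorem \ref{main}(a), a compact set disjoint from $\spec H_\theta$ meets $\spec H_N$ for only finitely many $N$. The assertions follow.

\medskip\noindent\emph{Part (b).}
For $E\notin\Sigma$ every leading minor is nonzero, so the elimination succeeds. The bounds will follow from the estimate
\begin{equation}\label{corner}
\|Q(H_N-E)^{-1}Q\|\le CN^{-d/2}\log N\qquad(N\text{ large}).
\end{equation}

Let $f$ be a unit vector in the range of $Q$. In the last $m+d$ rows of $sX$ the off-diagonal entries tend to $1/\sqrt2$. So $f=q(sX)\varphi$ for a polynomial $q$ of degree less than $m+d$ with bounded coefficients. By (ii), deleting the terms of degree less than $m$ does not change $\langle f,v\rangle$ for $v\in\cV_N$. The remaining polynomial is at most $C|t|^m$ in modulus for $|t|\le\|sX\|\le C$. By (iii) and the Cauchy--Schwarz inequality,
\[
\|f\|_-^2\le\frac{Cs^{2m}}M\sum_k\frac{x_k^{2m}}{1+|x_k|^d}.
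\]
For even $d$ this is at most $Cs^d$. For odd $d$ we use (iv) and $|x_k|\le C/s\le CN$ to get
\[
\|f\|_-^2\le\frac{Cs^{d-1}}M\sum_k\frac1{1+|x_k|}\le\frac{Cs^{d-1}\log N}{Nh}=Cs^d\log N .
\]

Since $\|B_Ng\|_+\le C\|g\|_-$, it follows that $\|QB_NQ\|\le Cs^d\log N$. Take $\zeta=e^{2i\theta}E/\Omega$ in (\ref{RN}). By Lemma \ref{decay}, the last term there contributes only $O(\Omega\delta^2)$ between two factors $Q$. As $s^d/\Omega=(\omega/N)^{d/2}$, this proves (\ref{corner}). No logarithm appears for even $d$.

The $k$th pivot is the reciprocal of the last diagonal entry of $(H_k-E)^{-1}$, so (\ref{corner}) gives the stated lower bound. Now split $H_N-E$ into blocks $A_{ij}$ with $A_{11}=H_k-E$. After $k$ steps the unreduced block is
\[
A_{22}-A_{21}(H_k-E)^{-1}A_{12}.
\]
The block $A_{12}=A_{21}^{\mathsf T}$ is supported in its last $d$ rows and has norm $O(k^{d/2})$. By (\ref{corner}) at dimension $k$, the subtracted term has norm $O(k^{d/2}\log k)$. The largest entry of $H_N-E$ has modulus of exact order $N^{d/2}$, as its outermost diagonal shows. This proves the bound on the growth factor. The finitely many small values of $k$ and $N$ affect only the constants.

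\medskip\noindent\emph{Part (c).}
By Theorem \ref{main}(c), $G_N=(H_N-E)^{-1}P_N$ converges in norm to $(H_\theta-E)^{-1}$. Choose $\rho'$ with $|E_1-E|/|E_2-E|<\rho'<\rho$. For large $N$ the circle $|t|=\rho'/|E_1-E|$ encloses all the spectrum of $G_N$ except the simple eigenvalue $1/(E_{1,N}-E)$. On this circle $(t-G_N)^{-1}$ is bounded uniformly in $N$. Cauchy's formula gives
\[
\|G_N^k-(E_{1,N}-E)^{-k}\Pi_N\|\le C\big(\rho'/|E_1-E|\big)^k .
\]
Since $E_{1,N}\to E_1$, part (c) follows.\qed

\section{SOME SPECIMEN SYSTEMS.}

Table 1 lists admissible sectors for the types of system treated in \cite{KG}. For an even potential $H_N$ is the direct sum of its even and odd parity blocks, so Theorem \ref{main} applies to the two parity calculations taken together.

For $-D^2+ix^3$ with $W=1$, the matrix $H_N$ is the square truncation discussed in \cite{DCW}. Theorem \ref{main} shows that it has no spurious limit points. Its spurious eigenvalues all have modulus at least $cN$, and of order $N^{5/6}$ levels are given with error $\exp(-cN^{5/6})$. With $\omega=N^{1/5}$, of order $N$ levels are given with error $e^{-cN}$.

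One can say more for real $W$. The exact levels are real \cite{DDT} and simple \cite{Tai}, and the matrix is PT symmetric, so its spectrum is invariant under complex conjugation. Each small disc in Theorem \ref{main}(b) contains just one matrix eigenvalue, which must then be real. For large $N$, therefore, all eigenvalues of $H_N$ in $|z|\le c_1\Omega/2$ are real.

The theorem also distinguishes a limit from a plateau at finite dimension. For the triple well, every fixed $W$ with $|\arg W|<\pi/2$ leads in the limit to the real bound state spectrum and to nothing else. The value $W=1+15i$ quoted in \cite{KG} lies just inside this sector. Complex eigenvalues obtained with it may approximate the resonances of \cite{BGG} very well at a given dimension, but they cannot persist as $N\to\infty$. Beyond the ray $\arg W=\pi/2$ the limit is the spectrum of the rotated problem instead.

The same value of $W$ is quoted in \cite{KG} for the PT symmetric cubic. Read literally, it lies beyond the ray $\arg W=2\pi/5$. In that sector we may evaluate the limit at $\theta=-\pi/5$, where $V=ix^3$ gives $H_\theta=e^{2\pi i/5}(p^2-iy^3)$. The limits are then the real levels multiplied by $e^{2\pi i/5}$. To converge to the real levels themselves one should take $|\arg W|<2\pi/5$.

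\section{CONCLUSION.}

The complex basis method converges for every polynomial potential of degree at least three and every admissible $W$, with no change to the square banded matrix. Its reliable energy range has exact order $N\omega$. The limit depends only on the sector which contains $W$, and elimination without pivoting has at most logarithmic growth.

Some limitations remain. Our constants are not explicit and are not uniform as $W$ approaches an excluded ray, so the results do not replace the certification of individual eigenvalues in \cite{DCW}. We have proved that the order of the energy range is optimal, but have not proved a matching lower bound for the error $r$. Finally, the eigenvalue estimates refer to exact arithmetic. The high levels of the cubic oscillator are exponentially ill conditioned \cite{Henry}, so using the whole reliable range would require a working precision which increases with $N$.

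\bigskip
\noindent\underline{TABLE 1.}
Admissible sectors for $\arg W=-4\theta$, the exponent $\kappa$, and the largest frequency allowed in (\ref{range}). The constants $g,\lambda,A$ are positive and $\phi,B$ are real.

\medskip
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
$V(x)$ & Sector & $\kappa$ & $\omega$\\
\hline
$x^2-2g^2x^4+g^4x^6$, bound states & $|\arg W|<\pi/2$ & $2/3$ & $N^{1/2}$\\
$x^2-2g^2x^4+g^4x^6$, rotated & $\pi/2<\arg W<3\pi/2$ & $2/3$ & $N^{1/2}$\\
$iAx^3+iBx$ & $|\arg W|<2\pi/5$ & $5/6$ & $N^{1/5}$\\
$x^2+ge^{i\phi}x^3$ & $4\phi/5<\arg W<4(\phi+\pi)/5$ & $5/6$ & $N^{1/5}$\\
$x^2-\lambda x^6$ and $x^4-\lambda x^6$ & $0<\arg W<\pi$ & $2/3$ & $N^{1/2}$\\
$-x^2+\frac12\lambda^2x^4$ & $|\arg W|<2\pi/3$ & $3/4$ & $N^{1/3}$\\
\hline
\end{tabular}
\end{center}

\end{document}
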